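\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{gridthm}{Theorem~\ref{thm:grid}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\usec}[1]{\par\medskip\noindent\textbf{#1. }}
\newcommand{\claim}[2]{\par\smallskip\noindent Claim #1. \emph{#2}\par\smallskip}
\newcommand{\cqed}{\hfill$\dashv$\par\smallskip}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}

\title{The Erd\H os--P\'osa Property for Directed Graphs:\\
A Short Self-Contained Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amiri, Kawarabayashi, Kreutzer and Wollan showed that a strongly connected
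digraph has the Erd\H os--P\'osa property for butterfly (topological) minors
exactly when it is such a minor of a cylindrical grid (wall), and that a packing
or a hitting set can then be found in polynomial time. Almost all the difficulty
lies in the directed grid theorem, which they cite and whose known proofs are
very long.

We derive the whole statement from the theorems of Menger, Ramsey and
Erd\H os--Szekeres. The argument includes a proof of the directed grid theorem
in about four pages.
\end{abstract}

\section{Introduction}

Erd\H os and P\'osa~\cite{EP} proved that in a graph without $k$ disjoint
cycles, a number of vertices depending only on $k$ suffices to meet all cycles.
Robertson and Seymour~\cite{GMV} showed that cycles can be replaced by models
of a fixed minor precisely when that minor is planar. For directed cycles the
statement was conjectured by Younger and proved by Reed, Robertson, Seymour and
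Thomas~\cite{RRST}. Amiri, Kawarabayashi, Kreutzer and Wollan~\cite{AKKW} then
determined the strongly connected digraphs to which it extends.

\begin{definition}
Fix one of the two minor relations of Section~\ref{sec:minors}. A digraph $H$
has the \emph{Erd\H os--P\'osa property} if, for some function $f$ and all $k$,
every digraph without $k$ disjoint models of $H$ has a set of at most $f(k)$
vertices meeting all models of $H$.
\end{definition}

Our aim is a simple proof of their main result \cite[Theorem~4.1]{AKKW}.

\begin{mainthm}
A strongly connected digraph $H$ has the Erd\H os--P\'osa property for butterfly
(topological) minors if, and only if, it is a butterfly (topological) minor of
some cylindrical grid (wall). In that case, for fixed $H$ and $k$, one can find
in any digraph, in polynomial time, either $k$ disjoint models of $H$ or at most
$f(k)$ vertices meeting all models.
\end{mainthm}

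The proof in~\cite{AKKW} is a reduction to the directed grid theorem of
Kawarabayashi and Kreutzer~\cite{KK}. A more modular proof of the grid theorem,
with an elementary bound, occupies two papers of Hatzel, Kreutzer, Milani and
Muzi~\cite{CWS1,CWS2}, and a long recent manuscript of Campos et
al.~\cite{poly} presents a polynomial bound. Both groups obtain their
Erd\H os--P\'osa results by the reduction of~\cite{AKKW}. A substantially
simpler proof of Theorem~\ref{thm:main} therefore has to deal with the grid
theorem itself. We prove it from scratch in the following form.

\begin{gridthm}
For every $c\ge2$ there is a number $w(c)$ such that every digraph with a
bramble of order greater than $w(c)$ contains a subdivision of the cylindrical
wall $W_c$.
\end{gridthm}

We keep the plan of~\cite{KK}: find two linkages that cross, turn them into a
fence, and close the fence up by a linkage from its end back to its start.
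Three changes make the proof short.

First, the linkage that leads back may run through the fence arbitrarily.
Handling this is the hardest part of~\cite{KK} and the main subject
of~\cite{CWS2}. We slice the fence lengthwise into many disjoint strips and
reroute the linkage once, against the strips. A single Menger cut then has a new
fence on one side and a way back on the other (Lemma~\ref{lem:return}). Using
one half of a structure for the fence and the other for the way back is the idea
behind the $2$-horizontal webs of~\cite{CWS2}; what is new is the direct way of
finding the two halves. Second, one lemma, which gives a fence that starts on
one linkage and ends on another, produces both the first fence and the new one
(Lemma~\ref{lem:web}). No paths or cycles of well-linked sets are needed. Third,
a colouring of the six-element subsets of a path replaces the path systems
of~\cite{KK} and their cleaning.

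We make no attempt to bound $w$, as Theorem~\ref{thm:main} asserts no bound.
Other borrowed ideas are credited where they occur, and all of them are proved
here.

\section{Preliminaries}

Digraphs are finite and have no loops or parallel edges. Paths, walks and cycles
are directed, \emph{disjoint} means vertex-disjoint, \emph{degree} means
in-degree plus out-degree, and $[n]=\{1,\dots,n\}$. A \emph{linkage} is a set of
disjoint paths, and its \emph{order} is their number. Its \emph{starts} and
\emph{ends} are their first and last vertices. It is a linkage \emph{from $A$ to
$B$} if its starts lie in $A$ and its ends in $B$. We sometimes identify a set
of subgraphs with its union.

We use three classical theorems. \emph{Menger:} the largest order of a linkage
from $A$ to $B$ is the least size of a vertex set meeting all paths from $A$ to
$B$. \emph{Ramsey:} given $p,q,r$, every $q$-colouring of the $p$-subsets of a
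large enough set is constant on the $p$-subsets of some $r$-set.
\emph{Erd\H os--Szekeres:} every sequence of $r^2$ distinct numbers has a
monotone subsequence of length $r$.

\begin{lemma}\label{lem:menger}
(a) If no vertex lies on more than $q$ of $r$ given walks from $A$ to $B$, then
their union contains a linkage from $A$ to $B$ of order at least $r/q$.

(b) If $\PP,\QQ$ are linkages of order $r$ and every path of $\PP$ meets every
path of $\QQ$, then $\PP\cup\QQ$ contains a linkage of order $r$ from the starts
of $\PP$ to the ends of $\QQ$.
\end{lemma}
\begin{proof}
In (a), any set of fewer than $r/q$ vertices misses one of the walks. In (b),
any set of fewer than $r$ vertices misses a path of $\PP$ and a path of $\QQ$,
and these two meet. Apply Menger's theorem.
\end{proof}

The next definition and lemma adapt the minimal linkages of
\cite[Section~2]{KK}.

\begin{definition}\label{def:taut}
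Let $\QQ$ be a set of disjoint subgraphs. A linkage $\PP$ is \emph{$d$-taut}
with respect to $\QQ$ if for every edge $e$ of $\PP$ there is a vertex set
$U_e$ such that $e$ leaves $U_e$, no edge of $\PP$ enters $U_e$, and at most $d$
members of $\QQ$ have an edge leaving $U_e$.
\end{definition}

Thus every path of $\PP$ meets $U_e$ in a possibly empty initial segment. The
property survives, with the same $d$, if members of $\PP$ or $\QQ$ are discarded
or are each replaced by a path they contain.

\begin{lemma}\label{lem:taut}
Let $\QQ$ be a set of disjoint subgraphs and $\PP_0$ a linkage of order $d$,
with set of starts $A$ and set of ends $B$. Then $\PP_0\cup\QQ$ contains a
linkage $\PP$ of order $d$ from $A$ to $B$ that is $d$-taut with respect to
$\QQ$.
\end{lemma}
\begin{proof}
Call an edge \emph{foreign} if it lies in no member of $\QQ$, and choose $\PP$
with as few foreign edges as possible. Let $e$ be an edge of $P\in\PP$. Let $D$
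be the union of $\PP$ and the members of $\QQ$ not containing $e$.

Every linkage $\PP'$ of order $d$ from $A$ to $B$ in $D$ uses $e$. Indeed, all
foreign edges of $D$ belong to $\PP$, so by minimality $\PP'$ uses them all.
If $e$ lies in $Q\in\QQ$, let $I$ be the maximal path in $P\cap Q$ with last
edge $e$. Its first vertex is in $A$ or is the head of a foreign edge of $P$,
and so lies on $\PP'$. From there $\PP'$ must follow $I$, since all vertices of
$I$ but the last have out-degree one in $D$ and are not in $B$.

By Menger's theorem, some set $S$ of at most $d-1$ vertices meets all paths from
$A$ to $B$ in $D-e$. It consists of one vertex from each path of $\PP$ other
than $P$. Let $U_e$ be the set of vertices reachable from $A\setminus S$ in
$D-e-S$. As $U_e$ avoids $B$, it contains exactly the part of $P$ before $e$,
and exactly the part of every other path of $\PP$ before its vertex in $S$. A
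member of $\QQ$ with an edge leaving $U_e$ contains $e$ or meets $S$, so there
are at most $d$ such members.
\end{proof}

\section{Directed Minors, Directed Grids and Brambles}\label{sec:minors}

\usec{Directed Minors}
A \emph{topological model} of $H$ is a subdivision of $H$, and $H$ is a
\emph{topological minor} of $G$ if $G$ contains one. A \emph{butterfly
contraction} contracts an edge that is the only edge leaving its tail or the
only edge entering its head. We call $H$ a \emph{butterfly minor} of $G$ if
such contractions turn a subgraph of $G$ into $H$.

To \emph{split} a vertex $v$, take a non-empty set of edges entering $v$, move
their heads to a new vertex $u$ and add the edge $uv$, or do the same with all
directions reversed. A \emph{butterfly model} of $H$ is a digraph obtained from
$H$ by splittings. Subdividing an edge is a special case of splitting.

\begin{lemma}\label{lem:models}
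Let $H$ be strongly connected.

(a) If $H$ arises from $G$ by deletions and butterfly contractions, in any
order, then $G$ contains a butterfly model of $H$. Conversely, $H$ is a
butterfly minor of each such model.

(b) Models of either kind are strongly connected and have at least $|E(H)|$
edges. The models of each kind are the subdivisions of finitely many digraphs.
\end{lemma}
\begin{proof}
(a) A butterfly contraction undoes a splitting, which gives the converse. For
the first statement, by induction and symmetry we may assume that $uv$ is the
only edge of $G$ leaving $u$ and that $G/uv$ contains a model $M$. Lift each
edge of $M$ to one edge of $G$. No lifted edge leaves $u$. If none enters $u$,
then $G$ contains a copy of $M$. Otherwise the lifted edges and $uv$ form a
splitting of $M$.

(b) Only butterfly models need an argument. Splitting preserves strong
connectivity, adds an edge, and leaves $\sum_v(\deg v-2)$ unchanged. If one of
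the two resulting vertices has degree two, the splitting merely subdivides an
edge and can be postponed to the end. Every other splitting increases the number
of vertices of degree at least three, and the sum bounds this number.
\end{proof}

\usec{Directed Grids}
For $c\ge2$, the \emph{cylindrical grid} $G_c$ has vertices $x_{i,j}$ with
$i\in[c]$ and $j\in[2c]$. It is the union of the cycles
$C_i=x_{i,1}\dots x_{i,2c}x_{i,1}$ and of $2c$ \emph{spokes}. Spoke $j$ is the
path $x_{1,j}\dots x_{c,j}$ for odd $j$ and $x_{c,j}\dots x_{1,j}$ for even $j$.
We think of $C_c$ as the outermost cycle. The \emph{cylindrical wall} $W_c$
arises by replacing each vertex of degree four by an edge, whose tail receives
the two incoming edges and whose head receives the two outgoing edges. The new
edge belongs both to the cycle and to the spoke.

Every subdivision of $W_c$ can be butterfly contracted to $G_c$. Also, $W_{kc}$
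contains $k$ disjoint subdivisions of $W_c$: divide its cycles into $k$
consecutive groups and use pieces of the first $2c$ spokes.

\usec{Brambles}
In this paper a \emph{bramble} is a set of strongly connected subgraphs any two
of which share a vertex. Its \emph{order} is the least size of a vertex set
meeting all its members. Large brambles are the obstructions to small directed
tree-width~\cite{JRST,Reed99}, although we do not need this. A vertex set $X$ is
\emph{well-linked} if for all $A,B\subseteq X$ with $|A|=|B|$ there is a linkage
of order $|A|$ from $A$ to $B$. The following lemma comes from
\cite[Section~4]{KK}; see~\cite{RW} for undirected graphs.

\begin{lemma}\label{lem:path}
A digraph with a bramble of order at least $(m+1)^2$ has a path containing a
well-linked set of size $m$.
\end{lemma}
\begin{proof}
Choose a path $P$ that meets some member $Z$ in its last vertex only and,
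subject to this, meets as many members as possible. Then $P$ meets every member
$Z'$, as otherwise we could extend it inside $Z$ until it first reaches $Z'$.

Let the \emph{weight} of a subpath be the order of the bramble formed by the
members it meets. Weight is subadditive and a single vertex has weight at most
one. Cutting greedily, we can therefore write $P=I_0x_1I_1\dots x_mI_m$, where
the $x_t$ are vertices and the subpaths $I_t$ around them have weight at least
$m$. Let $A,B\subseteq\{x_1,\dots,x_m\}$ and let $S$ be a vertex set with
$|S|<|A|=|B|$. Then $S$ misses $x_aI_a$ for some $x_a\in A$, and $I_{b-1}x_b$
for some $x_b\in B$. Each of $I_a$ and $I_{b-1}$ meets a member that avoids
$S$, and these two members intersect. So some path from $A$ to $B$ avoids $S$,
and Menger's theorem applies.
\end{proof}

\section{The Directed Grid Theorem}

This section is devoted to the following theorem.

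\begin{theorem}\label{thm:grid}
For every $c\ge2$ there is a number $w(c)$ such that every digraph with a
bramble of order greater than $w(c)$ contains a subdivision of $W_c$.
\end{theorem}

We define fences, show how to find them in crossing linkages, and show how to
close them up. The proof of the theorem then combines these steps.

\usec{Fences}
Let $P_1,\dots,P_k$ be disjoint paths, called \emph{rows}. For $|i-j|=1$, a
\emph{rung of type $(i,j)$} is a path from $P_i$ to $P_j$ with no inner vertex
on a row. A \emph{rung sequence} is a sequence of disjoint rungs such that, on
every row, the rungs meeting that row appear in the order of the sequence.

\begin{definition}
A \emph{fence of order $k$} consists of $k$ rows and a rung sequence made up of
$k^3$ consecutive \emph{rounds}, each of which has one rung of every type. Its
\emph{starts} and \emph{ends} are those of its rows. A \emph{return} is a
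linkage from the ends of the fence to its starts. It is \emph{clean} if its
paths have no inner vertex in the fence.
\end{definition}

A fence is acyclic, and reversing all its edges gives a fence again. It has the
following routing property.
\begin{quote}
(R)\quad Within any $k^2$ consecutive rounds, $r$ disjoint paths can be led from
any $r$ rows to any $r$ rows, preserving their order.
\end{quote}
Indeed, use one rung per round. First move the paths that have to go down,
lowest first, and then those that have to go up, highest first. The use of a
monotone return in the next lemma goes back to~\cite{RRST}.

\begin{lemma}\label{lem:clean}
The union of a fence of order $k=8c^2$ and a clean return of order $k/2$
contains a subdivision of $W_c$.
\end{lemma}
\begin{proof}
By the Erd\H os--Szekeres theorem, some $2c$ paths of the return either preserve
or reverse the order of the rows. Using (R), lead paths $L_1,\dots,L_{2c}$ from
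their last vertices to the rows $1,\dots,2c$, keep them there for $2c(c-1)$
rounds, and lead them on to the first vertices of the chosen return paths. The
return joins $L_i$ to $L_i$ for all $i$, or to $L_{2c+1-i}$ for all $i$. Either
way $L_1,\dots,L_c$ lie on $c$ disjoint cycles. From the middle rounds take one
rung each, running $c$ times through the types
$(1,2),\dots,(c-1,c),(c,c-1),\dots,(2,1)$. These rungs and the $c$ cycles form
a subdivision of $W_c$.
\end{proof}

\usec{Finding a Fence}
A path \emph{meets $Q_1,\dots,Q_s$ in order} if it meets each of them and all
its vertices in $Q_j$ precede all its vertices in $Q_{j+1}$, for every $j<s$.
The next proof combines auxiliary digraphs as in~\cite{CWS1} with the staircase
construction of~\cite{RRST}.

\begin{lemma}\label{lem:ordered}
For every $k$ there is an $s$ with the following property. If $\PP$ and
$\QQ=\{Q_1,\dots,Q_s\}$ are linkages of order $s$ and every path of $\PP$ meets
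$Q_1,\dots,Q_s$ in order, then $\PP\cup\QQ$ contains a fence of order $k$ from
starts of $\PP$ to ends of $\QQ$.
\end{lemma}
\begin{proof}
Put $r=k+k^3$ and $m=r^4$, and keep only $m$ paths $P_1,\dots,P_m$ of $\PP$.
Each $Q_j$ defines a digraph on $[m]$, which has an edge $ab$ if $Q_j$ has a
subpath from $P_a$ to $P_b\ne P_a$ with no inner vertex on $P_1,\dots,P_m$. As
$s$ is large, we may discard paths of $\QQ$ so that the rest all define the same
digraph $D$ and are still as many as we need.

There are distinct vertices $a_1,\dots,a_r$ of $D$ such that, for each $i<r$,
some path from $a_i$ to $a_{i+1}$ avoids the other $a_j$. To see this, note that
$D$ has a walk through all its vertices. Order them by first visits, and fix a
path $D_{ab}$ from $a$ to $b$ whenever $a$ precedes $b$. If some $D_{ab}$ has at
least $r$ vertices, take its first $r$. Otherwise take a random $r$-subset of
$[m]$. The expected number of triples $a,b,x$ in it with $x$ an inner vertex of
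$D_{ab}$ is at most $\binom m2r(r/m)^3<1$, so some $r$-subset has none.

Call $P_{a_i}$ \emph{track $i$}. Reserve the last $k$ paths of $\QQ$ and divide
the others into consecutive blocks of $m$. For any $i<r$, any block gives a rung
from track $i$ to track $i+1$: follow the path of $D$ from $a_i$ to $a_{i+1}$,
realise its successive edges by subpaths of successive members of the block, and
join these along the intermediate paths $P_b$. Since every $P_b$ meets the $Q_j$
in order, the rungs from successive blocks form a rung sequence for the tracks.
So upward rungs between tracks are available in any order we wish.

Start the $k$ rows of the fence at the starts of tracks $1,\dots,k$. When they
are on tracks $p+1,\dots,p+k$, we build a round as follows. First take an upward
rung from row $i$ to row $i+1$ for each $i<k$. Then, for $i=k,\dots,1$ in turn,
let row $i$ follow an upward rung to track $p+i+1$. For $i=1,\dots,k-1$, the
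piece of track $p+i+1$ from the point where row $i+1$ left it to the point where
row $i$ joined it is a rung of type $(i+1,i)$. These rungs complete the round.

After $k^3$ rounds, continue the rows along their tracks until they first meet a
reserved path. The remaining parts of these $k$ tracks and the $k$ reserved
paths avoid everything built before. By Lemma~\ref{lem:menger}(b) we can extend
the rows through them to ends of $\QQ$.
\end{proof}

For taut linkages the ordering comes for free. The two outcomes in the following
proof correspond to the splits and segmentations of \cite[Section~5]{KK}.

\begin{lemma}\label{lem:web}
There are functions $n(k)$ and $N(k,d)$ with the following property. Let $\PP$
be a linkage of order at most $d$ that is $d$-taut with respect to a linkage
$\QQ$. If $N(k,d)$ paths of $\QQ$ each meet at least $n(k)$ paths of $\PP$, then
$\PP\cup\QQ$ contains a fence of order $k$ from starts of $\PP$ to ends of
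$\QQ$.
\end{lemma}
\begin{proof}
Take $s$ from Lemma~\ref{lem:ordered}. Choose $n=n(k)$ so that every
$3$-colouring of the pairs in $[n]$ has a monochromatic set of size $s+1$. We
shall thin out $\QQ$ a bounded number of times, and we choose $N(k,d)$ so large
that $s$ paths survive. By the pigeonhole principle we may assume that all
$Q\in\QQ$ meet the same paths $P_1,\dots,P_n$ of $\PP$, and that their last
visits to them occur in this order. Let $Q^h$ be the part of $Q$ strictly after
its last visit to $P_h$. Fix a linear order on $\QQ$.

Consider the pairs $h<i$ in $[n]$ one at a time. Let the \emph{span} of $Q$ be
the shortest subpath of $P_i$ containing the non-empty set
$V(P_i)\cap V(Q^h)$. By Ramsey's theorem we can thin out $\QQ$ so that the spans
are disjoint and follow the order of $\QQ$, or are disjoint and follow the
reverse order, or pairwise intersect. Colour the pair $1$, $2$ or $3$
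accordingly.

If the colour is $3$, the spans have a common vertex $x$. Discard the path of
$\QQ$ through $x$, if there is one. Now all spans contain the edge $e$ of $P_i$
with tail $x$. Discard also the at most $d$ paths with an edge leaving $U_e$.
The set $U_e$ meets $P_i$ in its initial segment ending at $x$, which we call
$P_{h,i}$. Each remaining $Q^h$ meets $P_{h,i}$. It also has a vertex outside
$U_e$, so the part of $Q$ before $Q^h$ avoids $U_e$. Hence
\begin{equation}
\text{every $Q\in\QQ$ meets $P_{h,i}$, but only after its last visit to $P_h$.}
\tag{$*$}
\end{equation}

When all pairs have been treated, keep $s$ paths of $\QQ$ and let
$i_0<\dots<i_s$ be monochromatic. If the colour is $1$ or $2$, then
$P_{i_1},\dots,P_{i_s}$ all meet the paths $Q^{i_0}$ in the same order, and
Lemma~\ref{lem:ordered} gives the fence. If it is $3$, then by $(*)$ every
$Q\in\QQ$ meets $P_{i_0,i_1},P_{i_1,i_2},\dots,P_{i_{s-1},i_s}$ in order.
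Reverse all edges, apply Lemma~\ref{lem:ordered} with the roles of the linkages
exchanged, and reverse again. The fence obtained leads from starts of $\PP$ to
ends of $\QQ$.
\end{proof}

\usec{Closing a Fence}
We now show that the return need not be clean.

\begin{lemma}\label{lem:return}
For every $c\ge2$ there is a $K$ such that the union of a fence $F$ of order $K$
and a return of order at least $K/3$ contains a subdivision of $W_c$.
\end{lemma}
\begin{proof}
Let $k=8c^2$. A fence of order $k$ has at most $\kappa=2k^4$ rows and rungs. Put
\[
n=n(k),\quad d=3k+\kappa^2n,\quad N=N(k,d),\quad M=kd+d(2^dN+d),\quad K=kM,
\]
and suppose that the union contains no subdivision of $W_c$.

Divide the rows of $F$ into $M$ groups of $k$ consecutive rows. Each group, with
the rungs between its own rows, forms a \emph{strip}. The strips
$F_1,\dots,F_M$ are disjoint. Next cut all rows between rounds so as to divide
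$F$ into nine consecutive stretches. The second, fourth, sixth and eighth are
called $F^1,\dots,F^4$ and have $k^3$ rounds each. The other five are
\emph{buffers} and have at least $K^2$ rounds each. The \emph{cell}
$F^i_j=F^i\cap F_j$ is a fence of order $k$. Within a strip, every vertex of a
cell can reach every vertex of the later cells.

\claim{1}{No linkage of order $k$ that avoids a cell $F^i_j$ leads from ends of
$F$ to starts of $F$, or (if $i>1$) from ends of $F$ to $k$ different cells in
$F^{i-1}$.}

Suppose $\LL$ is such a linkage. By (R), applied in the buffer after $F^i$, we
can link the ends of $F^i_j$ to the starts of $\LL$ inside $F$. Using the buffer
before $F^i$, we can link the ends of $\LL$ to the starts of $F^i_j$; here an
end inside a rung of a cell first follows that rung to a row of its own strip.
These two linkages are disjoint. With $\LL$ they form $k$ walks from the ends of
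$F^i_j$ to its starts that have no inner vertex in $F^i_j$, and no vertex lies
on more than two of them. By Lemma~\ref{lem:menger}(a), $F^i_j$ has a clean
return of order $k/2$, contrary to Lemma~\ref{lem:clean}.\cqed

By Lemma~\ref{lem:taut}, $F$ has a return $\RR$ of order $d$ that is $d$-taut
with respect to $\{F_1,\dots,F_M\}$. By Claim~1, every cell is missed by fewer
than $k$ paths of $\RR$.

\claim{2}{There is a vertex set $U$, entered by no edge of $\RR$, such that for
$2^dN$ values of $j$ no edge of $F_j$ leaves $U$, the cell $F^1_j$ lies outside
$U$, and the cell $F^4_j$ lies inside $U$.}

For $R\in\RR$, let $R'$ be the shortest initial segment of $R$ that meets $k$
cells in $F^2$, or $R'=R$ if there is none. Every cell $F^3_j$ is missed by
fewer than $2k$ of the paths $R'$. Otherwise $k$ of those missing it are whole
paths of $\RR$, or $k$ of them meet $k$ cells in $F^2$ each and can be shortened
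to end in different ones. Both cases contradict Claim~1.

Together the paths $R'$ meet at most $kd$ cells in $F^2$. Let $F^2_j$ be any
other cell in $F^2$. Since $d\ge3k$, there is an $R\in\RR$ such that $R'$ meets
$F^3_j$ and $R$ meets $F^2_j$, necessarily after $R'$. By the choice of $M$, one
path $R$ does this for $2^dN+d$ values of $j$. Let $e$ be the edge of $R$
following $R'$, and let $U=U_e$. Discard the at most $d$ values of $j$ for which
an edge of $F_j$ leaves $U$. For the others, $F^3_j$ has a vertex in $U$, so all
of $F^4_j$ is in $U$. Likewise $F^2_j$ has a vertex outside $U$, so all of
$F^1_j$ is outside $U$.\cqed

Let $j$ be as in Claim~2. At least $d-2k\ge\kappa^2n$ paths of $\RR$ meet both
$F^1_j$ and $F^4_j$. So some row or rung of $F^1_j$ and some row or rung of
$F^4_j$ are both met by the same $n$ paths of $\RR$. Let $Q_j$ be a path in the
acyclic strip $F_j$ containing these two. For $N$ values of $j$ we get the same
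set $\PP\subseteq\RR$ of $n$ paths. Let $\QQ$ consist of the corresponding
paths $Q_j$.

Every path of $\PP$ starts inside $U$ and leaves it for good. Every path of
$\QQ$ starts outside $U$ and enters it for good. Every path of $\PP$ meets every
path of $\QQ$ both inside and outside $U$.

Apply Lemma~\ref{lem:web} to the parts of these paths outside $U$. It gives a
fence of order $k$ outside $U$ that starts where $k$ paths of $\PP$ have just
left $U$ and ends where $k$ paths of $\QQ$ are about to enter $U$. Now apply
Lemma~\ref{lem:menger}(b) to the parts of these $2k$ paths inside $U$. It links
the $k$ points of entry to the $k$ points of exit within $U$. Adding the $2k$
edges that enter and leave $U$, we obtain a clean return of order $k$ for the
new fence. This contradicts Lemma~\ref{lem:clean}.
\end{proof}

\usec{From a Bramble to a Wall}
By the last two lemmas, taut linkages attached to a well-linked set give a wall
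as soon as they cross heavily. If they never do, we can route the edges of a
wall directly. Claim~2 below follows Diestel, Jensen, Gorbunov and
Thomassen~\cite{DJGT}; see also \cite[Lemma~4.8]{KK}.

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Take $K$ from Lemma~\ref{lem:return}, and write $n=n(K)$ and $N(d)=N(K,d)$.
Suppose that $G$ has a bramble of very large order but no subdivision of $W_c$.
By Lemma~\ref{lem:path}, some path $P$ contains a well-linked set $X$ that is as
large as we need. Order $X$ along $P$, and write $P[x,y]$ for the subpath from
$x$ to $y$. Call a linkage $\LL$ \emph{anchored} if there are linkages of order
$|\LL|$ from $X$ to the starts of $\LL$ and from the ends of $\LL$ to $X$.

\claim{1}{Let $\PP$ and $\QQ$ be anchored linkages and $|\PP|=d$. Then $\PP$ can
be rerouted within $\PP\cup\QQ$, keeping its sets of starts and ends, so that
fewer than $N(d)$ paths of $\QQ$ meet $n$ or more of its paths.}

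Reroute $\PP$ by Lemma~\ref{lem:taut}. If the conclusion fails,
Lemma~\ref{lem:web} gives a fence of order $K$ from starts of $\PP$ to ends of
$\QQ$. Link its ends to a set $A\subseteq X$, link a set $B\subseteq X$ to its
starts, and link $A$ to $B$. By Lemma~\ref{lem:menger}(a) the fence has a return
of order at least $K/3$, contrary to Lemma~\ref{lem:return}.\cqed

\claim{2}{For every $r$ there is an $\ell_r$, depending only on $r$ and $c$,
such that the union of any anchored linkages $\LL_1,\dots,\LL_r$ of order
$\ell_r$ contains disjoint paths $L_1,\dots,L_r$, where $L_i$ leads from a start
of $\LL_i$ to an end of $\LL_i$.}

Let $\ell_1=1$. For $r>1$ let $d=\ell_{r-1}+n$ and $\ell_r=d+rN(d)$. For each
$i<r$, keep $d$ paths of $\LL_i$ and reroute them by Claim~1 with $\QQ=\LL_r$.
Some $L_r\in\LL_r$ meets fewer than $n$ paths of each rerouted linkage. From
each of these keep $\ell_{r-1}$ paths avoiding $L_r$, and apply induction.\cqed

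Let $\ell=\ell_r$ for $r=|E(W_c)|$. Call a set of six vertices $z_1<\dots<z_6$
of $X$ \emph{good} if there are linkages of order $\ell$ from
$X\cap P[z_2,z_3]$ to $X\cap P[z_4,z_5]$ and in the opposite direction, both
avoiding $P[z_1,z_2]$, $P[z_3,z_4]$ and $P[z_5,z_6]$.

\claim{3}{Every $Y\subseteq X$ that is large enough in terms of $c$ contains a
good set.}

Let $d=\ell+3n$. Choose three successive groups of $2N(d)$ disjoint subpaths of
$P$, each subpath having two distinct ends in $Y$. Do this so that a $d$-set
$A\subseteq Y$ lies between the first two groups and a $d$-set $B\subseteq Y$
between the last two. The subpaths form an anchored linkage $\QQ$. Apply Claim~1
to a linkage of order $d$ from $A$ to $B$, and separately to one from $B$ to
$A$. In each group, some subpath meets fewer than $n$ paths of each rerouted
linkage. The ends of these three subpaths form a good set.\cqed

Let $t=2|V(W_c)|$. By Ramsey's theorem and Claim~3, there are
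$y_0<\dots<y_{2t+1}$ in $X$ any six of which form a good set. Put
$P'=P[y_0,y_{2t+1}]$ and $J_a=P[y_{2a-1},y_{2a}]$ for $a\in[t]$. For $a\ne b$,
the ends of $P'$, $J_a$ and $J_b$ form a good set. So there is a linkage of
order $\ell$ from $X\cap J_a$ to $X\cap J_b$ that meets $P'$ only in
$J_a\cup J_b$. Shorten its paths to paths from $J_a$ to $J_b$ with no inner
vertex on $P'$. The pieces cut off show that the result is anchored.

Divide $J_1,\dots,J_t$ into consecutive pairs $J^-_v,J^+_v$, one for each vertex
$v$ of $W_c$. For each edge $uv$ of $W_c$ take the above linkage from $J^+_u$ to
$J^-_v$. In the union of these linkages, no vertex of $P'$ has both an incoming
and an outgoing edge. Hence Claim~2 gives disjoint paths $L_{uv}$ from $J^+_u$
to $J^-_v$ with no inner vertex on $P'$. For each $v$, add the subpath of $P'$
from the first arrival in $J^-_v$ to the last departure from $J^+_v$. On it all
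arrivals precede all departures, and there are at most three of these in total.
We have built a subdivision of $W_c$, a contradiction.
\end{proof}

\section{The Erd\H os--P\'osa Property for Strongly Connected Digraphs}

We can now prove the theorem of Amiri, Kawarabayashi, Kreutzer and Wollan.

\begin{theorem}\label{thm:main}
A strongly connected digraph $H$ has the Erd\H os--P\'osa property for butterfly
(topological) minors if, and only if, it is a butterfly (topological) minor of
some cylindrical grid (wall). In that case, for fixed $H$ and $k$, one can find
in any digraph, in polynomial time, either $k$ disjoint models of $H$ or at most
$f(k)$ vertices meeting all models.
\end{theorem}

We treat sufficiency, the algorithm and necessity in turn. Fix a strongly
connected $H$ and one of the two kinds of model. Let $\nu(G)$ be the largest
number of disjoint models in $G$, and $\tau(G)$ the least size of a vertex set
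meeting all of them.

\usec{Sufficiency}
Passing from a packing problem to a bramble is a standard idea; compare
\cite{RRST,Reed97}.

\begin{lemma}\label{lem:cover}
If every bramble in $G$ has order at most $w$ and $\nu(G)\ge1$, then
$\tau(G)\le(2\nu(G)-1)w$.
\end{lemma}
\begin{proof}
We use induction on $\nu=\nu(G)$. The strongly connected subgraphs $Z$ with
$\nu(Z)=\nu$ pairwise intersect, so some set $S$ of at most $w$ vertices meets
them all. Let $D_1,\dots,D_r$ be the strong components of $G-S$ that contain a
model. Then $\nu(D_i)<\nu$ and $\sum_i\nu(D_i)\le\nu$. Whether $r\le1$ or
$r\ge2$, it follows that $\sum_i(2\nu(D_i)-1)\le2\nu-2$. Models are strongly
connected, so $\tau(G)\le w+\sum_i\tau(D_i)\le(2\nu-1)w$.
\end{proof}

Suppose $H$ is a butterfly minor of $G_c$, or a topological minor of $W_c$,
respectively. Then every subdivision of $W_c$ contains a model, by
Lemma~\ref{lem:models}(a) in the butterfly case. Let $k\ge1$ and $w=w(kc)$. By
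Theorem~\ref{thm:grid}, a digraph with a bramble of order greater than $w$
contains a subdivision of $W_{kc}$, and hence $k$ disjoint models. By
Lemma~\ref{lem:cover}, $H$ has the Erd\H os--P\'osa property with $f(k)=2kw$.

\usec{The Algorithm}
Keep $k$ and $w$ fixed. Call $G$ \emph{narrow} if for every set $Y$ of at most
$2w+1$ vertices there is a set $S$ of at most $w$ vertices such that every
strong component of $G-S$ contains at most $w$ vertices of $Y$. This property
passes to subgraphs and can be tested in polynomial time by brute force. If it
fails for $Y$, then the strongly connected subgraphs with more than $w$ vertices
in $Y$ form a bramble of order greater than $w$. So a digraph that is not narrow
has $k$ disjoint models.

The next lemma is due to Johnson, Robertson, Seymour and Thomas~\cite{JRST}. We
include a condensed form of their argument.

\begin{lemma}\label{lem:dp}
Fix $p$. Given a narrow digraph $G$ and $p$ pairs $(s_i,t_i)$ of vertices, we
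can find disjoint paths from $s_i$ to $t_i$ for all $i\in[p]$, or decide that
there are none, in polynomial time.
\end{lemma}
\begin{proof}
Say that $Z$ \emph{guards} $A$ if $Z\cap A=\emptyset$ and no walk in $G-Z$
leaves $A$ and comes back. We first build a binary tree of sets, each guarded by
at most $3w+2$ vertices. Its root is $V(G)$, its leaves are singletons, and each
inner node is the disjoint union of its children.

Suppose $C$ has at least two vertices and is guarded by $Y$ with $|Y|\le2w+1$;
initially $C=V(G)$ and $Y=\emptyset$. Take the set $S$ given by narrowness and
add a vertex of $C$ to it. List the strong components of $G[C]-S$ in topological
order, followed by the single vertices of $C\cap S$. The union $A$ of any
initial part of this list is guarded by $(Y\cup S)\setminus A$. These unions
assemble $C$ from the items of the list, one at a time. Each listed component
lies in a strong component $D$ of $G-S$ and is guarded by $S\cup(Y\cap V(D))$.
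This set has at most $2w+1$ vertices, so we can recurse.

Let the \emph{pattern} of a linkage be the set of pairs formed by the start and
end of each of its paths. A solution $\LL$ induces on each set $A$ of the tree a
linkage $\LL[A]$ of order at most $q=p+3w+2$, since each excursion from $A$ uses
up a guard. Working upwards, we store for each $A$ linkages in $G[A]$ of order
at most $q$, at most one per pattern. At a leaf we store the empty and the
one-vertex linkage. At an inner node we try all ways of joining a stored linkage
of each child by at most $2q$ edges from ends to starts. By induction, a linkage
with the pattern of $\LL[A]$ is stored at $A$. There are only polynomially many
patterns, and the root gives the answer.
\end{proof}

By Lemma~\ref{lem:models}(b), any fixed number of disjoint models form a
subdivision of one of finitely many digraphs. We can search for such a
subdivision in polynomial time in any digraph $G'$ with a vertex $v$ such that
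$G'-v$ is narrow. Try all choices of the branch vertices and of the edges used
at them or at $v$. What remains to be found is a linkage of bounded order in a
subgraph of $G'-v$, and Lemma~\ref{lem:dp} applies to each possible pattern.

Now let $G$ be the input. If $G$ is not narrow, add its vertices one at a time
until the induced subgraph $G'$ first fails to be narrow. Then $G'$ has $k$
disjoint models, and we find them as above. If $G$ is narrow, search it for $k$
disjoint models. If there are none, test $G-S$ for a model for every set $S$ of
at most $f(k)$ vertices. By sufficiency, some $G-S$ has none.

\usec{Necessity}
The construction is essentially that of~\cite{AKKW}. The following lemma takes
the place of their argument with curves in the plane.

\begin{lemma}\label{lem:outer}
In $G_m$ and in $W_m$, any two cycles that meet $C_m$ intersect.
\end{lemma}
\begin{proof}
Every vertex lies on a spoke, and every edge outside the spokes leads from one
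spoke to the next. So every cycle visits the spokes in cyclic order. Send a
token round each of two disjoint cycles forever, starting on the same spoke and
changing spokes simultaneously. On a spoke the tokens traverse disjoint
subpaths, so one is further out than the other. They leave along different
cycles $C_i$, so the same token is further out on the next spoke. Hence the
other token never reaches $C_m$.
\end{proof}

Suppose that $H$ is not a butterfly minor of any grid, or not a topological
minor of any wall, and let $\Gamma$ be $G_m$ or $W_m$ accordingly. Then $H$ has
an edge $uv$. For $i\in[m-1]$, let $x_iy_i$ be the edge of $C_m$ from spoke
$2i-1$ to spoke $2i$. Form $G$ by adding to $\Gamma$, for each such $i$, a new
copy $H_i$ of $H-uv$ and the edges $x_iv_i$ and $u_iy_i$, where $u_i,v_i$ are
the copies of $u,v$.

Go from $y_i$ along spoke $2i$ to $C_i$, along $C_i$ to spoke $2i-1$, and along
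that spoke to $x_i$. This path and the two added edges complete $H_i$ to a
subdivision of $H$. No vertex lies in more than two of these $m-1$ models, so
$\tau(G)\ge(m-1)/2$.

On the other hand, no model lies within $\Gamma$, and none lies within one
$H_i$, which has too few edges. Being strongly connected, every model therefore
contains a cycle through some edge $x_iv_i$. Replace each passage of this cycle
through a copy $H_j$ by the edge $x_jy_j$. The result is a cycle of $\Gamma$
that meets $C_m$ and uses only vertices of the model. By Lemma~\ref{lem:outer},
$\nu(G)=1$. As $m$ is arbitrary, $H$ does not have the Erd\H os--P\'osa
property. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}

We have proved the characterisation of~\cite{AKKW}, for both minor relations and
with its algorithm, from three textbook theorems. Taking $H$ to be the cycle of
length two gives a short proof of Younger's conjecture as well. The price is
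quantitative: our function $w$ comes from repeated use of Ramsey's theorem, and
for explicit bounds one should turn to~\cite{CWS2,poly}. It would be interesting
to know whether the strips of Lemma~\ref{lem:return} can shorten those proofs
too.

\end{document}
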